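\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The inhomogeneous NLS in the full intercritical range]
{The inhomogeneous NLS below, at and slightly above the ground state,
in the full intercritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $i\partial_tu+\Delta u+|x|^{-b}|u|^\alpha u=0$ in $H^1(\R^N)$, without
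symmetry assumptions, for all $N\ge1$, all $0<b<\min\{2,N\}$ and all intercritical
$\alpha$. We prove $H^1$ scattering below the ground state, previously known for
$N\ge2$ and $b<\min\{2,N/2\}$. We classify the solutions at the ground state
threshold, which had been done for the three-dimensional cubic equation. Slightly
above the threshold, we show that a solution scatters, is trapped by the ground
state, or becomes large. If $\alpha\le4/N$, the last alternative is finite-time
blow-up.
\end{abstract}
\maketitle

\section{Introduction}

Consider
\begin{equation}\label{nls}
i\partial_tu+\Delta u+F(u)=0,\qquad F(u)=|x|^{-b}|u|^\alpha u,\qquad
u(0)=u_0\in H^1(\R^N).
\end{equation}
Throughout the paper we assume
\begin{equation}\label{range}
N\ge1,\qquad 0<b<\min\{2,N\},\qquad N\alpha>4-2b>(N-2)\alpha .
\end{equation}
Thus $s_c=\frac N2-\frac{2-b}\alpha\in(0,1)$. The range of $b$ is maximal: for
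$b\ge N$ the energy is not defined on $H^1$, and for $N\ge3$, $b\ge2$ there is no
energy-subcritical power. Put
\[
M(f)=\|f\|_2^2,\qquad P(f)=\int|x|^{-b}|f|^{\alpha+2},\qquad
E(f)=\tfrac12\|\nabla f\|_2^2-\tfrac1{\alpha+2}P(f).
\]
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=F(Q)$. With
$\kappa=(1-s_c)/s_c$, set
\[
\cE(f)=\frac{E(f)M(f)^\kappa}{E(Q)M(Q)^\kappa},\qquad
\cG(f)=\frac{\|\nabla f\|_2\|f\|_2^\kappa}{\|\nabla Q\|_2\|Q\|_2^\kappa},\qquad
d_Q(f)=\inf_{\theta\in\R}\|f-e^{i\theta}Q\|_{H^1}.
\]
We write $(T_-,T_+)$ for the lifespan of $u$. We say that $u$ \emph{scatters
forward} if $T_+=\infty$ and $e^{-it\Delta}u(t)$ converges in $H^1$ as
$t\to\infty$. The \emph{symmetries} are phase rotation, time translation, time
reversal $u\mapsto\bar u(-t)$, and the scaling
$u\mapsto\lambda^{(2-b)/\alpha}u(\lambda^2t,\lambda x)$. The quantities $\cE$ and
$\cG$ are scale invariant.

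\subsection*{Previous results}

\emph{Below the threshold.} Cardoso, Farah, Guzm\'an and Murphy \cite{CFGM},
building on radial results of Farah and Guzm\'an and on \cite{MMZ}, proved that
$\cE(u_0)<1$ and $\cG(u_0)<1$ imply scattering, provided that $N\ge2$ and
$b<\min\{2,N/2\}$. Dinh and Keraani \cite{DK} gave a more general scattering
criterion in the same range; see also \cite{Mu,CC2}. To our knowledge this is still
the widest range for general data (see the discussion in \cite{CLZ}). For $N=1$,
Cui, Li and Zhao \cite{CLZ} proved scattering for \emph{odd} solutions of the
\emph{defocusing} equation. For $N=3$, Boulaaras, Ghanmi and Saanouni treated all
$b<2$ for the equation with an added repulsive inverse-square potential (see the
account in \cite{MS}).

\emph{At the threshold.} Solutions with $\cE=1$ were classified for $N=3$,
$\alpha=2$ by Campos and Murphy \cite{CM} when $b<\frac12$, and by Campos, Farah and
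Murphy \cite{CFM} when $b<1$. In the case $\cG>1$ they assume radial symmetry or
finite variance. For other powers, \cite{DK} gives convergence of non-scattering
solutions with $\cG<1$ to the ground state along a sequence of times.

\emph{Above the threshold.} The results of \cite{CC1,DK} give sufficient conditions
for scattering or blow-up, in particular for finite-variance data satisfying
inequalities on the variance and its derivative. We know of no description of
general solutions of \eqref{nls} slightly above the threshold. For the radial cubic
NLS on $\R^3$ ($b=0$), such a description is due to Nakanishi and Schlag \cite{NS}.

\subsection*{New results}

\begin{theorem}[Below the threshold]\label{T1}
Assume \eqref{range}. If $\limsup_{t\to T_+}\cG(u(t))<1$, then $u$ scatters
forward. In particular, if $\cE(u_0)<1$ and $\cG(u_0)<1$, then $u$ is global and
scatters in both time directions. For the defocusing equation, in which $F$ is
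replaced by $-F$, all $H^1$ solutions scatter.
\end{theorem}

The following hypothesis is used only to obtain blow-up in finite time:
\begin{equation}\label{H}
\alpha\le 4/N,\qquad\text{or}\qquad \alpha\le4\text{ and the data are radial.}
\tag{H}
\end{equation}

\begin{theorem}[At the threshold]\label{T2}
Assume \eqref{range}. There are solutions $Q^\pm$, with the mass and energy of $Q$,
such that $\|Q^\pm(t)-e^{it}Q\|_{H^1}\lesssim e^{-ct}$ for $t\ge0$ and some $c>0$.
The solution $Q^-$ has $\cG<1$, is global, and scatters backward. The solution $Q^+$
has $\cG>1$ and blows up in finite negative time. If $\cE(u_0)\le1$, the following
holds.
\begin{enumerate}
\item[(i)] If $\cG(u_0)<1$, then $u$ scatters in both directions, or $u=Q^-$ up to
symmetries.
\item[(ii)] If $\cG(u_0)=1$, then $u=e^{it}Q$ up to symmetries.
\item[(iii)] If $\cG(u_0)>1$, then $u$ is unbounded in $H^1$ in both directions, or
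$u=Q^+$ up to symmetries. In the first case, \eqref{H} implies that $T_\pm$ are
finite.
\end{enumerate}
\end{theorem}

\begin{theorem}[Above the threshold]\label{T3}
Assume \eqref{range}. For all $A,\delta>0$ there is $\eps>0$ such that every
solution with $M(u)=M(Q)$ and $E(u)\le E(Q)+\eps^2$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $u$ scatters forward;
\item[(b)] $T_+=\infty$ and $\limsup_{t\to\infty}d_Q(u(t))\le\delta$;
\item[(c)] $\limsup_{t\to T_+}\|u(t)\|_{H^1}>A$.
\end{enumerate}
Under \eqref{H}, the same holds with $\eps=\eps(\delta)$ and with \emph{(c)}
replaced by $T_+<\infty$.
\end{theorem}

The condition $M(u)=M(Q)$ is only a normalization of the scaling.
Theorem~\ref{T1} adds all the missing cases: $N=1$ with $0<b<1$, $N=2$ with
$1\le b<2$, and $N=3$ with $\frac32\le b<2$. Theorem~\ref{T2} is new for every
$(N,\alpha)\ne(3,2)$, and Theorem~\ref{T3} is new for all parameters. If $N\ge3$
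and $b\ge4/N$, then \eqref{H} holds automatically. We do not determine the
asymptotics of the solutions in (b), and without \eqref{H} our $\eps$ depends on
$A$.

\subsection*{Method and credit}
If $b\ge N/2$ or $N=1$, the singularity $|x|^{-b-1}$ of $\nabla F(u)$ lies in no
dual Strichartz space. We therefore use Strichartz estimates only at the $L^2$
level, and recover $H^1$ scattering from the differences $u(t+h)-u(t)$. Trading space
regularity for time regularity goes back to Kato \cite{Ka} and Pecher \cite{Pe}.

The central tool is Proposition~\ref{crit}, a scattering criterion of the type
introduced by Tao \cite{Tao} and used in \cite{DoM,Mu,CC2}. Ours holds in every
dimension, including $N=1$, and it replaces profile decompositions and stability
theory. The threshold virial argument follows Duyckaerts, Merle and Roudenko
\cite{DM,DR}. We construct $Q^\pm$, prove their uniqueness, and pass above the
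threshold by weak limits and rigidity, in the spirit of Martel and Merle \cite{MM}.
This needs only $F\in C^1$. The blow-up argument uses the localized virial method of
\cite{OT,BL} and the one-pass idea of \cite{NS}.

\section{Preliminaries}

We write $\la f,g\ra=\Re\int f\bar g$. Let $2^*=\frac{2N}{N-2}$ if $N\ge3$, and
$2^*=\infty$ otherwise. By \eqref{range} we can fix $p$ with
\[
\tfrac bN+\tfrac\alpha{2^*}<\tfrac1p<\min\{1,\tfrac2N\}.
\]
Define $\rho,r,q,\sigma$ by
\[
\tfrac1p=\tfrac bN+\tfrac\alpha\rho,\qquad \tfrac2r=1-\tfrac1p,\qquad
q=\tfrac{4p}N,\qquad \tfrac1\sigma=1-\tfrac2q .
\]
Then $\rho,r\in(2,2^*)$, $q>2$, and $(q,r)$ is admissible, that is,
$\frac2q+\frac Nr=\frac N2$. Moreover,
\begin{equation}\label{room}
\tfrac2{\alpha\sigma}+\tfrac N\rho=\tfrac{2-b}\alpha<\tfrac N2 .
\end{equation}
Fix an admissible pair $(q_1,r_1)$ with $\max\{r,\rho\}<r_1<2^*$. On $I\times\R^N$
let
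\[
S(I)=L^\infty L^2\cap L^{q_1}L^{r_1},\qquad S'(I)=L^{q'}L^{r'},\qquad
X(I)=S(I)\cap L^\infty H^1 .
\]
The Strichartz estimates \cite[Theorem 2.3.3]{Caz} bound $\|w\|_{S(I)}$ by
$\|w(t_0)\|_2$ plus the norm of $i\partial_tw+\Delta w$ in $S'(I)+L^1L^2$. If $N=1$
they also bound $\|w\|_{L^4L^\infty}$. Set
\[
W_f=|x|^{-b}|f|^\alpha,\quad [u]_I=\|W_u\|_{L^\sigma(I;L^p)},\quad
m(f)=\|\la x\ra^{-1}f\|_2,\quad m_I(u)=\sup_{t\in I}m(u(t)).
\]
By Rellich's theorem, a bounded sequence in $H^1$ satisfies $f_n\wto f$ if and only
if $m(f_n-f)\to0$. In particular, $m(u(t))\to0$ for free waves and for scattering
solutions.

\begin{lemma}\label{holder}
There is $\nu\in(0,1)$ with the following property. If $f,g$ are bounded by $A$ in
$H^1$, and $u,v$ are bounded by $A$ in $X(I)$, then
\[
\|W_f\|_p\lesssim m(f)^\nu,\quad \|W_fg\|_{r'}\lesssim m(g)^\nu,\quad
[u]_I\lesssim m_I(u)^\nu,\quad \|W_uv\|_{S'(I)}\lesssim m_I(v)^\nu .
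\]
The constants depend on $A$ but not on $I$.
\end{lemma}

\begin{proof}
For small $\mu>0$ we have $\la x\ra^{2\mu}|x|^{-b}\in L^{\gamma_+}+L^{\gamma_-}$,
where $N/\gamma_\pm=b\pm3\mu$. Define $\rho_\pm$ by
$\frac1p=\frac1{\gamma_\pm}+\frac\alpha{\rho_\pm}$. By \eqref{room}, for small $\mu$
we have $2<\rho_\pm<r_1$ and $\frac2{\alpha\sigma}+\frac N{\rho_\pm}<\frac N2$.
H\"older's inequality gives
\begin{equation}\label{h1}
\|\la x\ra^\mu W_f\|_p\lesssim\sum_\pm\|\la x\ra^{-\mu/\alpha}f\|_{\rho_\pm}^\alpha,
\qquad
\|W_fg\|_{r'}\le\|\la x\ra^\mu W_f\|_p\,\|\la x\ra^{-\mu}g\|_r .
\end{equation}
Let $2<k<r_1$ and $\frac2a+\frac Nk\le\frac N2$. Then $X(I)\subset L^aL^k$, by
Sobolev embedding and interpolation. For small $\theta>0$, the pair
$(\tilde a,\tilde k)$ given by $\frac1a=\frac{1-\theta}{\tilde a}$ and
$\frac1k=\frac\theta2+\frac{1-\theta}{\tilde k}$ satisfies the same conditions. Hence
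\[
\|\la x\ra^{-\theta}g\|_k\le m(g)^\theta\|g\|_{\tilde k}^{1-\theta}
\lesssim m(g)^\theta,\qquad
\|\la x\ra^{-\theta}v\|_{L^aL^k}\le
m_I(v)^\theta\|v\|_{L^{\tilde a}L^{\tilde k}}^{1-\theta}\lesssim m_I(v)^\theta .
\]
Use this in \eqref{h1} with $(a,k)=(\alpha\sigma,\rho_\pm)$ and $(q,r)$, taking
$\theta\le\min\{\mu,\mu/\alpha\}$. Since $\frac1{q'}=\frac1\sigma+\frac1q$, the lemma
follows with $\nu=\min\{\theta,\alpha\theta\}$.
\end{proof}

We have $|F(f)-F(g)|\lesssim(W_f+W_g)|f-g|$. So, on bounded subsets of $H^1$,
\begin{equation}\label{lip}
\|F(f)-F(g)\|_{r'}+|P(f)-P(g)|\lesssim\min\{\|f-g\|_r,\ m(f-g)^\nu\}.
\end{equation}
In particular, $P$ is weakly sequentially continuous. The real derivative $F'(f)$ is
multiplication by a $2\times2$ matrix of size $O(W_f)$. The splitting of $|x|^{-b}$
above shows that $f\mapsto F'(f)$ is continuous from $H^1$ to $L^p$. Thus $E$ is
$C^2$ on $H^1$.

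We use the following local theory, due to Genoud and Stuart \cite{GS}. It is the
case of \cite[Theorem 4.3.1]{Caz} furnished by \eqref{lip}. For each $u_0\in H^1$
there is a unique maximal solution $u\in C H^1\cap C^1H^{-1}$. It conserves $M$ and
$E$, and depends continuously on $u_0$ in $H^1$, locally uniformly in time. Its $H^1$
norm tends to infinity at any finite endpoint of the lifespan.

\begin{lemma}\label{lin}
Let $w\in C(I;L^2)\cap L^q_{\rm loc}(I;L^r)$ satisfy
$|i\partial_tw+\Delta w|\le U|w|+|G|$, with $\|U\|_{L^\sigma(I;L^p)}\le C_0$. Then,
for every $t_0\in I$,
\[
\|w\|_{S(I)}\lesssim_{C_0}\|w(t_0)\|_2+\|G\|_{S'(I)}.
\]
\end{lemma}

\begin{proof}
We have $\|Uw\|_{S'}\le\|U\|_{L^\sigma L^p}\|w\|_{L^qL^r}$ and $\sigma<\infty$. Split
$I$ into $O_{C_0}(1)$ intervals on which the norm of $U$ is small, and apply the
Strichartz estimates on each.
\end{proof}

\begin{lemma}\label{weak}
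Let $u_n$ be solutions, uniformly bounded in $H^1$ on intervals that exhaust $I$.
Along a subsequence, $u_n(t)\wto u(t)$ in $H^1$ for all $t\in I$, where $u$ is a
solution on $I$ with $M(u)\le\liminf M(u_n)$ and $E(u)\le\liminf E(u_n)$. If
$M(u_n)\to M(u)$ and $E(u_n)\to E(u)$, the convergence is strong for each $t$.
\end{lemma}

\begin{proof}
The $u_n$ are uniformly Lipschitz with values in $H^{-1}$, so the Arzel\`a--Ascoli
theorem gives the weak limit $u$. By \eqref{lip}, $u$ satisfies Duhamel's formula. By
Lemma~\ref{lin}, applied to the difference, $u$ equals the maximal solution with the
same value at one time. The other claims follow from the weak continuity of $P$.
\end{proof}

\section{A scattering criterion in every dimension}

\begin{proposition}\label{crit}
For every $A>0$ there is $\eta(A)>0$ with the following property. If $u$ solves
\eqref{nls} on $[0,\infty)$, $\sup_{t\ge0}\|u(t)\|_{H^1}\le A$, and
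$\liminf_{t\to\infty}m(u(t))<\eta(A)$, then $u$ scatters forward. The same holds for
the defocusing equation.
\end{proposition}

\begin{proof}
Constants may depend on $A$. The sign of $F$ plays no role.

\emph{Step 1: if $[u]_{[T,\infty)}<\infty$ for some $T$, then $u$ scatters.}
By Lemma~\ref{lin}, $u\in S([T,\infty))$, so $F(u)\in S'([T,\infty))$. Hence
$e^{-it\Delta}u(t)\to u_+$ in $L^2$, and $u_+\in H^1$ by boundedness.

For $h>0$ put $D_h=e^{ih\Delta}-1$ and $w_h(t)=u(t+h)-u(t)$. Then
\[
|i\partial_tw_h+\Delta w_h|\lesssim(W_{u(t+h)}+W_{u(t)})|w_h|,
\qquad e^{-it\Delta}w_h(t)\to D_hu_+\ \text{ in }L^2.
\]
Lemma~\ref{lin}, with $t_0\to\infty$, gives $\|w_h(t)\|_2\lesssim\|D_hu_+\|_2$
uniformly in $t\ge T$ and $h>0$. Since $F(u)\in L^\infty L^{r'}$, the Strichartz
estimates and mass conservation give
$\|u(t+h)-e^{ih\Delta}u(t)\|_2\lesssim\min\{1,h^{1/q'}\}$. Therefore
$f_t=e^{-it\Delta}u(t)-u_+$ satisfies
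\begin{equation}\label{dom}
\|D_hf_t\|_2^2\lesssim\|D_hu_+\|_2^2+\min\{1,h^{2/q'}\}.
\end{equation}
By Plancherel's theorem,
$\int_0^\infty\|D_hf\|_2^2\,h^{-2}dh=\pi\|\nabla f\|_2^2$. As $2/q'>1$, the right
side of \eqref{dom} is integrable against $h^{-2}dh$. The left side tends to $0$ as
$t\to\infty$ for each $h$. By dominated convergence, $\|\nabla f_t\|_2\to0$.

\emph{Step 2: there is $\eta_0=\eta_0(A)>0$ such that $u$ scatters if
$\sup_{\tau\ge0}m(e^{i\tau\Delta}u(T))\le\eta_0$ for some $T$.}
Let $v(t)=e^{i(t-T)\Delta}u(T)$ and $I=[T,T']$, and suppose $[u]_I\le1$. By
Lemma~\ref{lin}, $u$ and $v$ are $O(1)$ in $X(I)$. Also
$|(i\partial_t+\Delta)(u-v)|\le W_u|u-v|+W_u|v|$. Lemmas~\ref{lin} and \ref{holder}
give, in turn,
\[
\|u-v\|_{S(I)}\lesssim\eta_0^\nu,\qquad m_I(u)\lesssim\eta_0^\nu,\qquad
[u]_I\lesssim\eta_0^{\nu^2}.
\]
So $[u]_I\le\frac12$ if $\eta_0$ is small. By continuity in $T'$ we get
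$[u]_{[T,\infty)}\le1$, and Step 1 applies.

\emph{Step 3: if $\hat\psi\in C_c^\infty(\R^N\setminus\{0\})$, then}
\begin{equation}\label{out}
\big|\la e^{i\tau\Delta}u(t)-e^{i(t+\tau)\Delta}u(0),\psi\ra\big|
\le C(A,\psi)\,\tau^{-b/2}\qquad(t\ge0,\ \tau\ge1).
\end{equation}
Put $\psi_s=e^{-i(t+\tau-s)\Delta}\psi$. For $\lambda=2^k\tau$, $k\ge0$, let
$J=\{s\in[0,t]:\lambda\le t+\tau-s\le2\lambda\}$, so that $|J|\le\lambda$. By
Duhamel's formula it suffices to prove
\[
\int_J\int|F(u(s))|\,|\psi_s|\,dx\,ds\lesssim\lambda^{-b/2}.
\]
Suppose $|\xi|\ge c_0>0$ on the support of $\hat\psi$. By nonstationary phase,
$\|\psi_s\|_{L^r(|x|\le c_0\lambda)}\lesssim\lambda^{-2}$ for $s\in J$. So the region
$|x|\le c_0\lambda$ contributes $O(\lambda^{-1})$. In the remaining region,
$|x|^{-b}\lesssim\lambda^{-b}$.

Let $N\ge2$ and $\beta=\min\{\alpha,1\}$. Then $|u|^{\alpha+1}$ is bounded in
$L^{2/(1+\beta)}$, and the dispersive estimate gives
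$\|\psi_s\|_{2/(1-\beta)}\lesssim\lambda^{-N\beta/2}$. The contribution is
$O(\lambda^{1-b-N\beta/2})$. The exponent is less than $-1$ if $\alpha\le1$, by
\eqref{range}, and at most $-b$ if $\alpha>1$.

Let $N=1$. By Cauchy--Schwarz the contribution is $O(\Theta(c_0\lambda))$, where
\[
\Theta(R)=\lambda^{-b}\int_J\|u(s)\|_{L^\infty(|x|\ge R)}^\alpha\,ds .
\]
Let $R=c\lambda$ with $c>0$ fixed. Let $\chi$ be a smooth cutoff at scale $R$, equal
to $0$ for $|x|\le R/2$ and to $1$ for $|x|\ge R$. Then
\[
\|(i\partial_t+\partial_x^2)(\chi u)\|_{L^1(J;L^2)}\lesssim1+\Theta(R/2).
\]
Split $J$ into $O(1+\Theta(R/2))$ intervals on which this norm is at most $1$. On
each of them $\|\chi u\|_{L^4L^\infty}\lesssim1$, by the Strichartz estimates and
mass conservation. Hence $\int_J\|\chi u\|_\infty^4\,ds\lesssim1+\Theta(R/2)$. Now
put $\beta=\min\{\alpha,4\}$, so that $1-\beta/4<b/2$. Since
$\|u\|_\infty\lesssim1$, H\"older's inequality in time yields
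\[
\Theta(R)\lesssim\lambda^{-b}\lambda^{1-\beta/4}\big(1+\Theta(R/2)\big)^{\beta/4}
\lesssim\lambda^{-b/2}\big(1+\Theta(R/2)\big).
\]
Trivially $\Theta\lesssim\lambda$. Iterating $\lceil1+2/b\rceil$ times gives
$\Theta(c_0\lambda)\lesssim\lambda^{-b/2}$. This proves \eqref{out}.

\emph{Step 4: conclusion.} Suppose that $u_n$ are non-scattering solutions, bounded
by $A$, with $\liminf_{t\to\infty}m(u_n(t))<1/n$. Choose $t_n$ such that
\[
m(u_n(t_n))<1/n,\qquad \sup_{t\ge t_n}m(e^{it\Delta}u_n(0))<1/n .
\]
By Step 2 there are $\tau_n\ge0$ such that $g_n=e^{i\tau_n\Delta}u_n(t_n)$ satisfies
$m(g_n)>\eta_0$. Along a subsequence, $\tau_n$ converges or tends to infinity. In the
first case $g_n\wto0$ because $u_n(t_n)\wto0$. In the second case $g_n\wto0$ by
\eqref{out}, the density of the functions $\psi$, and
$e^{i(t_n+\tau_n)\Delta}u_n(0)\wto0$. Both contradict $m(g_n)>\eta_0$.
\end{proof}

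Call a solution \emph{forward persistent} if it is bounded in $H^1$ on $[0,T_+)$, so
that $T_+=\infty$, and does not scatter forward. By Proposition~\ref{crit} and
continuity,
\begin{equation}\label{pers}
\text{a solution bounded on $[0,T_+)$ is forward persistent}\iff
\inf_{t\ge0}m(u(t))>0 .
\end{equation}
Backward persistence is defined in the same way.

\section{The virial identity and the proof of Theorem \ref{T1}}

\subsection*{The ground state}
Let $B=\frac{N\alpha+2b}2=2+\alpha s_c$ and
$K(f)=\|\nabla f\|_2^2-\frac B{\alpha+2}P(f)$. We use the following known facts,
valid under \eqref{range}; see \cite{Fa} and the references there.

The solution $Q$ exists, and it is unique (\cite{Ya} for $N\ge3$, \cite{Ge} for
$N=2$, \cite{To} for $N=1$). It is continuous, radially decreasing, and smooth away
from $0$. Both $Q$ and $\nabla Q$ decay exponentially at infinity. We have $K(Q)=0$
and $\|Q\|_{H^1}^2=P(Q)$. Finally, $Q$ maximizes
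$P(f)\|\nabla f\|_2^{-B}\|f\|_2^{B-\alpha-2}$ \cite{Fa}. This sharp
Gagliardo--Nirenberg inequality can be written as
\begin{equation}\label{GN}
K(f)\ge\big(1-\cG(f)^{B-2}\big)\|\nabla f\|_2^2 .
\end{equation}

Equality holds only for $f=cQ(\lambda\,\cdot)$ with $c\in\mathbb C$, $\lambda>0$.
Indeed, for an optimizer $f$, the function $|f|$ is an optimizer, and it is radially
decreasing by the strict rearrangement inequality \cite[Theorem 3.4]{LL}. The
Euler--Lagrange equation and uniqueness identify $|f|$. Then
$\|\nabla f\|_2=\|\nabla|f|\|_2$ forces a constant phase.

Direct computation gives, with a constant $c_Q>0$,
\begin{equation}\label{K}
K(f)=BE(f)-\tfrac{B-2}2\|\nabla f\|_2^2=2E(f)-\tfrac{B-2}{\alpha+2}P(f),\qquad
KM^\kappa=c_Q(\cE-\cG^2).
\end{equation}
Let $u\neq0$ be a solution with $\cE(u)\le1$. If $\cG(u(t))=1$ at some time, then
$K(u(t))=0$ by \eqref{GN} and \eqref{K}. So $u(t)$ is an optimizer, and $u=e^{it}Q$
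up to symmetries. Otherwise, by continuity, one of the following holds throughout the
lifespan:
\begin{equation}\label{sides}
\cG<1,\ \ K>0,\ \ \cG^2<\cE;\qquad\text{or}\qquad
\cG>1,\ \ KM^\kappa<c_Q(\cE-1)\le0 .
\end{equation}

\subsection*{The localized virial identity}
Fix a smooth radial function $\varphi$ with $\varphi(x)=|x|^2$ for $|x|\le1$, whose
second radial derivative takes values in $[0,2]$ and vanishes for $|x|\ge2$. Then
$0\le\nabla^2\varphi\le2\,\mathrm{Id}$ and $|\nabla\varphi|\le\min\{2|x|,4\}$. For
$R\ge1$ put $\varphi_R=R^2\varphi(\cdot/R)$ and
$V_R(f)=2\Im\int\bar f\,\nabla\varphi_R\cdot\nabla f$. Then
\begin{equation}\label{vir}
\tfrac d{dt}V_R(u(t))=I_R(u(t)),
\end{equation}
where
\[
I_R(f)=\int4\sum_{j,k}\partial_{jk}\varphi_R\,\partial_jf\,\partial_k\bar f
-\Delta^2\varphi_R\,|f|^2
-\tfrac2{\alpha+2}\Big(\alpha\Delta\varphi_R
+2b\,\tfrac{x\cdot\nabla\varphi_R}{|x|^2}\Big)|x|^{-b}|f|^{\alpha+2}\,dx .
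\]

To justify \eqref{vir} for all $b$ in \eqref{range}, replace $|x|^{-b}$ by
$a_n=(n^{-2}+|x|^2)^{-b/2}$. For these smooth coefficients the identity is classical,
and \eqref{lip} holds uniformly in $n$. A solution bounded in $H^1$ is
$\frac12$-H\"older in $L^2$. So, by \eqref{lip} and energy conservation, the
regularized solutions with data $u(t_0)$ are uniformly bounded in $H^1$ on an interval
independent of $n$. As in Lemma~\ref{weak}, they converge to $u(t)$ weakly, and then
strongly by the conservation laws. Since
$|\nabla\varphi_R\cdot\nabla a_n|\lesssim|x|^{-b}$, the integrated identity passes to
the limit.

The integrands of $I_R$ and $8K$ agree for $|x|\le R$. With
$e_R(f)=R^{-b}\big(M(f)+\int_{|x|\ge R}|f|^{\alpha+2}\big)$, we get
\begin{equation}\label{IR}
8K(f)-8\int_{|x|\ge R}|\nabla f|^2-Ce_R(f)\le I_R(f)\le8K(f)+Ce_R(f).
\end{equation}

\begin{lemma}\label{lsc}
Let $f_n$ be bounded in $H^1$, with $\inf_nm(f_n)>0$. If $R_n\to\infty$ and
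$\limsup I_{R_n}(f_n)\le0$, then $\liminf\cG(f_n)\ge1$.
\end{lemma}

\begin{proof}
Any weak limit point $f$ is nonzero. By \eqref{IR} and the weak continuity of $P$, we
have $\int_{|x|\le R}|\nabla f|^2\le\frac B{\alpha+2}P(f)$ for every $R$. Thus
$K(f)\le0$, and $\cG(f)\ge1$ by \eqref{GN}. Finally, $\cG$ is weakly lower
semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u$ be forward persistent. Since $|V_n(u(t))|\lesssim n$, there is
$t_n\in[n^2,2n^2]$ with $I_n(u(t_n))\le C/n$. By \eqref{pers} and Lemma~\ref{lsc},
$\limsup_{t\to\infty}\cG(u(t))\ge1$. This proves the first assertion. The second
follows from \eqref{sides} and time reversal.

In the defocusing case all solutions are bounded in $H^1$. The last term of $I_R$
changes sign and becomes nonnegative. For a forward persistent solution, the same
argument then gives a nonzero $f\in H^1$ with $\nabla f=0$, which is absurd.
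\end{proof}

We also record that
\begin{equation}\label{Ege1}
\text{every forward persistent solution has }\cE\ge1 .
\end{equation}
Otherwise Theorem~\ref{T1} and \eqref{sides} give $K(u(t))\le-c<0$. Then
$I_R(u(t))\le-c$ for large $R$ by \eqref{IR}, although $V_R(u(t))$ is bounded.

\section{Rigidity at the threshold}

Let $\Phi=E+\frac12M$, so that $\Phi'(e^{i\theta}Q)=0$. The Hessian $\cL=\Phi''(Q)$
is given by
\[
\cL(g_1+ig_2)=L_+g_1+iL_-g_2,\qquad L_+=1-\Delta-(\alpha+1)W_Q,\qquad
L_-=1-\Delta-W_Q .
\]
Put $\ell(g)=\la F(Q),g\ra=\la Q,g\ra_{H^1}$. Note that $\cL(iQ)=0$ and
$\cL Q=-\alpha F(Q)$.

Nondegeneracy of $Q$ is essentially known (see \cite{dBF,GS}). We include a proof
that covers all of \eqref{range}. Its radial part follows \cite{CGNT}.

\begin{lemma}\label{coer}
If $\ell(g)=\la g,iQ\ra=0$, then $\la\cL g,g\ra\gtrsim\|g\|_{H^1}^2$.
\end{lemma}

\begin{proof}
Since $Q>0$ and $L_-Q=0$, we have $L_-\ge0$, with kernel $\R Q$. By the sharp
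Gagliardo--Nirenberg inequality and the weighted AM--GM inequality, $Q$ minimizes
$\|f\|_{H^1}^2/P(f)^{2/(\alpha+2)}$. Here we use
$\|\nabla Q\|_2^2=\frac B{\alpha+2}\|Q\|_{H^1}^2$. The second variation gives
$\la L_+g,g\ra\ge0$ for real $g$ with $\ell(g)=0$. In case of equality,
$L_+g=\mu F(Q)$ for some $\mu$, and pairing with $Q$ gives $\mu=0$. Thus
\begin{equation}\label{null}
\ell(g)=\la L_+g,g\ra=0\quad\Longrightarrow\quad L_+g=0 .
\end{equation}
The form $\int W_Q|g|^2$ is weakly continuous on $H^1$. So, by considering a
minimizing sequence, it suffices to show that $\ker L_+=\{0\}$. Let $v\in H^1$ be
real, with $L_+v=0$.

On $\Pi=\{x_1>0\}$, the function $h=-\partial_1Q\ge0$ is smooth, and
$L_+h=b\,x_1|x|^{-b-2}Q^{\alpha+1}>0$. Hence $h>0$ there. For real
$g\in C_c^\infty(\Pi)$,
\[
\la L_+g,g\ra=\int h^2|\nabla(g/h)|^2+\frac{L_+h}h\,g^2\ \ge\ \int\frac{L_+h}h\,g^2 .
\]
By Fatou's lemma the inequality extends to $H^1_0(\Pi)$. The part of $v$ that is odd
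in $x_1$ lies in $\ker L_+$, so it vanishes. The same holds in every direction, so
$v$ is radial (even, if $N=1$).

Write $s=|x|$. Integrating $(s^{N-1}Q')'=s^{N-1}(Q-F(Q))$ gives $Q'=O(s^{1-b})$ and
$Q''=O(s^{-b})$ near $0$. Therefore
$\Lambda Q=\frac{2-b}\alpha Q+x\cdot\nabla Q$ belongs to $H^1$. Differentiating the
equation for $\lambda^{(2-b)/\alpha}Q(\lambda x)$ in $\lambda$ gives
$L_+\Lambda Q=-2Q$. So $v$ is orthogonal to both $Q$ and $F(Q)$.

Suppose $v\ne0$. Then $v$ changes sign, and its zeros in $s>0$ are simple, since it
solves a linear ODE. Suppose it has two zeros $s_1<s_2$. Some nontrivial combination
$g$ of $v1_{\{s<s_1\}}$ and $v1_{\{s_1<s<s_2\}}$ satisfies the hypothesis of
\eqref{null}. Then $g$ solves the ODE and vanishes for $s>s_2$, which is impossible.
So $v$ has exactly one zero $s_0$. As $W_Q$ is strictly decreasing,
$vQ\,(W_Q-W_Q(s_0))$ has one sign. But its integral is zero, a contradiction.
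\end{proof}

For $0\le\eps\le1$ let
$\Sigma_\eps=\{f\in H^1:M(f)=M(Q),\ E(Q)\le E(f)\le E(Q)+\eps^2\}$.

\begin{lemma}\label{mod}
For $f\in\Sigma_\eps$ we have $d_Q(f)\lesssim|K(f)|+\eps$ and
$|V_R(f)|\lesssim R\,d_Q(f)$.
\end{lemma}

\begin{proof}
The second bound follows from $V_R(e^{i\theta}Q)=0$, $M(f)=M(Q)$ and
$|\nabla\varphi_R|\lesssim R$. By \eqref{K},
\begin{equation}\label{close}
\big|\|\nabla f\|_2^2-\|\nabla Q\|_2^2\big|+|P(f)-P(Q)|\lesssim|K(f)|+\eps^2 .
\end{equation}
Hence $d_Q(f)\lesssim1+|K(f)|$, and we may assume that $|K(f)|+\eps$ is small. Then
$d_Q(f)$ is small. Indeed, if $|K(f_n)|+\eps_n\to0$, any weak limit point $f_*$ of
$f_n$ has $P(f_*)=P(Q)$, $M(f_*)\le M(Q)$ and $\|\nabla f_*\|_2\le\|\nabla Q\|_2$.
The sharp inequality forces equalities. So $f_*=e^{i\theta}Q$ and the convergence is
strong.

Write $f=e^{i\theta}(Q+g)$, with $\theta$ minimizing $\|g\|_2$. Then
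$\la g,iQ\ra=0$, and $g$ is small in $H^1$. Taylor's formula for $\Phi$ gives
$\la\cL g,g\ra\le2\eps^2+o(\|g\|_{H^1}^2)$. Applying Lemma~\ref{coer} to
$g-\ell(g)Q/P(Q)$, we obtain $\|g\|_{H^1}\lesssim|\ell(g)|+\eps$. Finally,
\[
2\ell(g)+\|g\|_{H^1}^2=\|\nabla f\|_2^2-\|\nabla Q\|_2^2,
\]
and \eqref{close} completes the proof.
\end{proof}

\begin{lemma}\label{mono}
The following statements hold.
\begin{enumerate}
\item[(i)] For each $A$ there is $R_1$, independent of $\eps$, such that
$I_R(f)\le4K(f)$ whenever $R\ge R_1$, $f\in\Sigma_\eps$, $K(f)\le-\eps$ and
$\|f\|_{H^1}\le A$. Under \eqref{H}, no bound on $\|f\|_{H^1}$ is needed.
\item[(ii)] For each $\eta>0$ there are $R_1,c>0$ such that $I_R(f)\ge cK(f)$
whenever $R\ge R_1$, $f\in\Sigma_0$, $K(f)\ge0$ and $m(f)\ge\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $I_R-8K$ is an integral over $|x|\ge R$. It vanishes at
$e^{i\theta}Q$, by \eqref{vir} applied to the standing wave. So, for $d_Q(f)\le1$,
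\[
|I_R(f)-8K(f)|\lesssim\big(\|Q\|_{H^1(|x|\ge R)}+R^{-b}+d_Q(f)\big)\,d_Q(f).
\]
By Lemma~\ref{mod}, there is $\delta_0>0$ such that $|I_R(f)-8K(f)|\le4|K(f)|$ when
$\eps\le|K(f)|\le\delta_0$ and $R$ is large. It remains to treat
$|K(f)|\ge\delta_0$.

In (i), we have $e_R(f)\lesssim_AR^{-b}$, and \eqref{IR} applies. Under \eqref{H},
the usual Gagliardo--Nirenberg inequality, or the radial bound
$\|f\|_{L^\infty(|x|\ge1)}^2\lesssim\|f\|_2\|\nabla f\|_2$, gives
\begin{equation}\label{eH}
e_R(f)\lesssim R^{-b}(1+\|\nabla f\|_2^2)\lesssim R^{-b}(1+|K(f)|)
\end{equation}
whenever $M(f)=M(Q)$ and $E(f)\le E(Q)+1$. Again \eqref{IR} applies.

In (ii), $K(f)\ge\delta_0$ implies $\cG(f)^2\le1-c\delta_0$ by \eqref{K}. By
Lemma~\ref{lsc}, argued by contradiction, $I_R(f)$ has a positive lower bound,
uniformly over such $f$ and all large $R$. Since $K(f)\le2E(Q)$, this proves (ii).
\end{proof}

\begin{proposition}\label{rigid}
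Let $u$ be forward persistent, with $\cE(u)\le1$. Then $\cE(u)=1$. After rescaling so
that $M(u)=M(Q)$, there are $\theta\in\R$ and $c>0$ with
\[
\|u(t)-e^{i(t+\theta)}Q\|_{H^1}\lesssim e^{-ct}\qquad(t\ge0).
\]
If $u$ is also backward persistent, then $u=e^{i(t+\theta)}Q$.
\end{proposition}

\begin{proof}
By \eqref{Ege1}, $\cE(u)=1$, so after rescaling $u(t)\in\Sigma_0$. We may assume that
$u$ is not a standing wave. Then $K(u(t))$ has a fixed sign by \eqref{sides}. Put
$k(t)=|K(u(t))|$ and fix a large $R$. By \eqref{pers}, \eqref{vir} and
Lemmas~\ref{mod} and \ref{mono},
\begin{equation}\label{intk}
\int_{t_1}^{t_2}k\lesssim|V_R(u(t_1))|+|V_R(u(t_2))|\lesssim k(t_1)+k(t_2)
\qquad(0\le t_1<t_2).
\end{equation}
Since $k$ is bounded, it is integrable. Letting $t_2\to\infty$ along a sequence on
which $k\to0$, we get $\int_t^\infty k\lesssim k(t)$. Hence
$\int_t^\infty k\lesssim e^{-ct}$.

The function $v=e^{-it}u$ solves $i\partial_tv=\Phi'(v)$. Therefore
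$\|\partial_tv\|_{H^{-1}}\lesssim d_Q(v)\lesssim k$, and $v$ converges exponentially
in $H^{-1}$. The limit is some $e^{i\theta}Q$, because $\liminf d_Q(v(t))=0$. By
interpolation the convergence is exponential in $L^2$. By \eqref{lip} and \eqref{K},
$k(t)$ decays exponentially, and hence so does $d_Q(v(t))$. The stated bound follows
from
\[
\|v-e^{i\theta}Q\|_{H^1}\lesssim d_Q(v)+\|v-e^{i\theta}Q\|_2 .
\]

If $u$ is persistent in both directions, \eqref{intk} holds for all real $t_1<t_2$.
Letting $t_1\to-\infty$ and $t_2\to\infty$ along sequences on which $k\to0$ gives
$k\equiv0$. So $u$ is a standing wave.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection*{Existence of $Q^\pm$}
Let $\lambda_n\to1$, with $1-\lambda_n$ of a fixed strict sign. Put
$f_n=e^{i\xi_n\cdot x}\lambda_n^{N/2}Q(\lambda_nx)$. Then $M(f_n)=M(Q)$,
$P(f_n)=\lambda_n^BP(Q)$, and
\[
E(f_n)=\big(\tfrac12\lambda_n^2-\tfrac1B\lambda_n^B\big)\|\nabla Q\|_2^2
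+\tfrac12|\xi_n|^2M(Q).
\]
The first term is maximal at $\lambda_n=1$. So we can choose $\xi_n\to0$ with
$f_n\in\Sigma_0$. Then $f_n\to Q$ in $H^1$, and $K(f_n)$ has the sign of
$1-\lambda_n$.

Let $u_n$ be the corresponding solutions, and let $\delta_1=m(Q)/2$. Note that
$d_Q(f)\le\delta_1$ implies $m(f)\ge\delta_1$. By Proposition~\ref{rigid}, $u_n$
cannot stay in $\{d_Q\le\delta_1\}$ throughout its lifespan. After a time reversal if
necessary, there is a first $T_n>0$ with $d_Q(u_n(T_n))=\delta_1$. By continuous
dependence, $T_n\to\infty$.

Let $U$ be a weak limit of $u_n(T_n+\cdot)$ on $(-\infty,0]$, as in
Lemma~\ref{weak}. It is backward persistent, with $M(U)\le M(Q)$ and $E(U)\le E(Q)$.
By \eqref{Ege1} both are equalities, so the convergence is strong. Thus
$d_Q(U(0))=\delta_1$. By Lemma~\ref{mod}, $K(U(0))\ne0$, so it has the sign of
$1-\lambda_n$. By Proposition~\ref{rigid}, a phase rotation of $\bar U(-t)$ converges
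exponentially to $e^{it}Q$. Call it $Q^-$ if $K>0$, and $Q^+$ if $K<0$.

By \eqref{sides}, $Q^-$ has $\cG<1$, so it is global and bounded. By
Proposition~\ref{rigid} it scatters backward.

Now let $u=Q^+$. For all large $R$, $V_R(u(t))$ decreases to $0$ on $[0,\infty)$, by
Lemmas~\ref{mod} and \ref{mono}(i). So it is nonnegative. For the bounded Lipschitz
weight $a=\min\{\varphi_R,n\}$,
\[
\tfrac d{dt}\int a|u|^2=2\Im\int\bar u\,\nabla a\cdot\nabla u=O(Re^{-ct})
\]
uniformly in $n$. Integrating over $[0,\infty)$ and letting $n\to\infty$, we find
\[
\int\varphi_R|u(0)|^2=\int\varphi_RQ^2-\int_0^\infty V_R(u(t))\,dt\le\int|x|^2Q^2 .
\]
Hence $xu(0)\in L^2$. The classical virial identity (see \cite{Fa}) gives
$\frac{d^2}{dt^2}\|xu\|_2^2=8K(u)<0$ on the lifespan. There is no positive strictly
concave function on $\R$, so $T_->-\infty$.

\subsection*{Uniqueness}
Let $Z$ be the real vector space of solutions
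$z\in C([0,\infty);L^2)\cap L^q_{\rm loc}([0,\infty);L^r)$ of $i\partial_tz=\cL z$
such that $\|z(t)\|_2\to0$ as $t\to\infty$.

\begin{lemma}\label{Z}
Either $Z=\{0\}$, or $Z=\R\,e^{-\omega t}Y$ with $\omega>0$, $Y\in H^1$ and
$\ell(Y)\ne0$.
\end{lemma}

\begin{proof}
Let $Z_1$ consist of those $z\in Z$ that are $C^1$ with values in $H^1$ and tend to
$0$ in $H^1$. For $z\in Z$ and real $\zeta\in C_c^\infty((0,1))$, put
$z^\zeta(t)=\int\zeta(s)z(t+s)\,ds$. Lemma~\ref{lin}, applied to $e^{it}z$, gives
$\|z\|_{S([t,t+1])}\lesssim\|z(t)\|_2$. So $z^\zeta$ and its time derivatives are
continuous in $L^2\cap L^r$ and tend to $0$ there. Since
$(1-\Delta)z^\zeta=i\partial_tz^\zeta+F'(Q)z^\zeta$ and $L^{r'}\subset H^{-1}$, we get
$z^\zeta\in Z_1$. Thus $Z_1$ is dense in $Z$ for the $L^\infty L^2$ norm.

For $z\in Z_1$ we have
$\frac d{dt}\la\cL z,z\ra=2\la i\partial_tz,\partial_tz\ra=0$, so
$\la\cL z,z\ra\equiv0$. If also $\ell(z(0))=0$, Lemma~\ref{coer} gives
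$z(0)\in\R\,iQ$. Then $z$ is constant, by the uniqueness contained in
Lemma~\ref{lin}, and hence zero. So $z\mapsto\ell(z(0))$ is injective on $Z_1$. It
follows that $Z=Z_1$ has dimension at most one. Since $Z$ is invariant under forward
time translations, any nonzero element is a decaying exponential.
\end{proof}

\begin{proposition}\label{uniq}
Let $u_1,u_2$ be solutions in $\Sigma_0$ such that $v_j=e^{-it}u_j\to Q$
exponentially in $H^1$. Suppose that $K(u_1)$ and $K(u_2)$ have the same strict sign.
Then $v_1$ is a time translate of $v_2$.
\end{proposition}

\begin{proof}
Choose $\gamma>0$ with $\|v_j(t)-Q\|_{H^1}\lesssim e^{-2\gamma t}$, and with
$\gamma\ne\omega$ if $Z\ne\{0\}$. The two functions
$s\mapsto\int_s^{s+1}(P(v_j)-P(Q))\,dt$ are continuous, have the same strict sign by
\eqref{K}, and tend to $0$. So there are $s_{j,n}\to\infty$ such that
$v_{j,n}=v_j(s_{j,n}+\cdot)$ satisfy
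\begin{equation}\label{match}
\int_0^1\big(P(v_{1,n})-P(v_{2,n})\big)\,dt=0 .
\end{equation}
It suffices to show that $w_n=v_{1,n}-v_{2,n}$ vanishes on $[0,\infty)$ for some $n$.
Suppose not. Then $e^{\gamma t}\|w_n(t)\|_2$ attains a maximum $\mu_n>0$ over
$t\ge0$, at some $t_n$.

Along a subsequence, either $t_n$ is bounded, and we put $\tau_n=0$, or
$t_n\to\infty$, and we put $\tau_n=t_n$. Let
$z_n(t)=\mu_n^{-1}e^{\gamma\tau_n}w_n(\tau_n+t)$. The times $t_n'=t_n-\tau_n$ are
bounded, and
\begin{equation}\label{norm}
\|z_n(t)\|_2\le e^{-\gamma t}\ \text{ for }t\ge-\tau_n,\qquad
\text{with equality at }t=t_n' .
\end{equation}
Moreover,
\[
i\partial_tz_n+\Delta z_n-z_n+G_nz_n=0,\qquad
G_n(t)=\int_0^1F'\big((v_{2,n}+\theta w_n)(\tau_n+t)\big)\,d\theta,
\]
and $G_n\to F'(Q)$ in $L^\infty L^p$.

Let $I=[0,\infty)$ in the first case and $I=\R$ in the second, and let $J\subset I$
be any compact interval. By Lemma~\ref{lin}, $z_n$ is bounded in $S(J)$. So
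$\partial_tz_n$ is bounded in $L^2(J;H^{-2})$. A subsequence therefore converges
weakly in each $L^q(J;L^r)$, and weakly in $L^2$ at each time. The limit $z$ solves
$i\partial_tz=\cL z$ on $I$, and $\|z(t)\|_2\le e^{-\gamma t}$.

We claim that $z=0$. Otherwise $z=ce^{-\omega t}Y$ on $I$ with $c\ne0$, by
Lemma~\ref{Z}. If $I=\R$, this contradicts $\|z(t)\|_2\le e^{-\gamma t}$, since
$\gamma\ne\omega$. If $I=[0,\infty)$, then \eqref{match} reads
\[
\int_0^1\!\!\int_0^1\la F(v_{2,n}+\theta w_n),z_n\ra\,d\theta\,dt=0 .
\]
In the limit, $\int_0^1\ell(z(t))\,dt=0$. This contradicts $\ell(Y)\ne0$, and the
claim follows.

We now use the local smoothing estimate
$\|\chi e^{it\Delta}f\|_{L^2(J;H^{1/2})}\lesssim\|f\|_2$ for $\chi\in C_c^\infty$
\cite{CS}. By the dual Strichartz estimate and the Christ--Kiselev lemma \cite{CK},
which applies since $q'<2$, it extends to Duhamel integrals with forcing in $S'(J)$.
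So $\chi z_n$ is bounded in $L^2(J;H^{1/2})$. By the Aubin--Lions lemma,
$\chi z_n\to0$ strongly in $L^2(J\times\R^N)$.

Approximate $F'(Q)$ in $L^p$ by bounded, compactly supported functions. It follows
that $G_nz_n\to0$ in $L^1(J;L^2)+S'(J)$. By the Strichartz estimates,
\[
\|z_n(t_n'+1)\|_2=\|z_n(t_n')\|_2+o(1).
\]
This contradicts \eqref{norm}.
\end{proof}

\subsection*{Classification}
By Propositions~\ref{rigid} and \ref{uniq}, a forward persistent solution with
$\cE\le1$ is $e^{it}Q$, $Q^-$ or $Q^+$, up to symmetries. Together with
\eqref{sides} and time reversal, this proves (i). Part (ii) was shown just before
\eqref{sides}.

In case (iii) we have $K(u)<0$ and $\cG(u)>1$, so
$P(u)\gtrsim\|\nabla u\|_2^2\gtrsim1$. Thus $u$ scatters in neither direction. If it
is bounded in one direction, it is therefore $Q^+$ up to symmetries. The assertion
under \eqref{H} follows from Lemma~\ref{onepass} below. \qed

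\section{Proof of Theorem \ref{T3}}

Suppose that the first assertion fails for some $A$ and $\delta$. Then there are
forward persistent solutions $u_n$ with
\[
M(u_n)=M(Q),\quad E(u_n)\le E(Q)+\tfrac1n,\quad
\limsup_{t\to\infty}\|u_n(t)\|_{H^1}\le A,\quad
\limsup_{t\to\infty}d_Q(u_n(t))>\delta .
\]
Let $\eta=\frac12\eta(A+1)$. By Proposition~\ref{crit}, we can translate $u_n$ in
time so that
\[
d_Q(u_n(0))>\delta,\qquad\text{and}\qquad
\|u_n(t)\|_{H^1}\le A+1,\quad m(u_n(t))\ge\eta\quad\text{for }t\ge-n .
\]
Lemma~\ref{weak} gives a limit solution $u$ on $\R$. It is persistent in both
directions, with $M(u)\le M(Q)$ and $E(u)\le E(Q)$. By Proposition~\ref{rigid}, both
are equalities and $u(0)=e^{i\theta}Q$. Hence $u_n(0)\to e^{i\theta}Q$ strongly,
which contradicts $d_Q(u_n(0))>\delta$.

The second assertion follows from the first, with $A=A_0$, and the next lemma.

\begin{lemma}\label{onepass}
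There are $\eps_0,A_0>0$ with the following property. Under \eqref{H}, every solution
with $M(u)=M(Q)$, $E(u)\le E(Q)+\eps_0^2$ and $T_+=\infty$ satisfies
$\limsup_{t\to\infty}\|u(t)\|_{H^1}\le A_0$.
\end{lemma}

\begin{proof}
By \eqref{K}, the set $\{M=M(Q),\ E\le E(Q)+1,\ K\ge-2\}$ is bounded in $H^1$, say by
$A_0$. We show that $K(u(t))\ge-2$ for all large $t$, if $\eps_0\in(0,1)$ is small.

First, for fixed $R$ and $c>0$, it is impossible that
\begin{equation}\label{ric}
K(u(t))\le-c\quad\text{and}\quad I_R(u(t))\le4K(u(t))\qquad\text{for all large }t .
\end{equation}
Indeed, we would have $1+V_R^2\lesssim1+\|\nabla u\|_2^2\lesssim|K|$. Then
$\frac d{dt}V_R\le-c'(1+V_R^2)$ with $c'>0$, which cannot hold on a half-line.

Suppose $E(u)<E(Q)$. By \eqref{sides}, either $K>0$ at all times, and we are done, or
$K\le-c<0$ at all times. In the latter case \eqref{IR} and \eqref{eH} give \eqref{ric}
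for large $R$, which is impossible.

Now suppose $u(t)\in\Sigma_{\eps_0}$. Fix $R=R_1$ from Lemma~\ref{mono}(i); it does
not depend on $\eps_0$ or $u$. Since \eqref{ric} fails, there are arbitrarily large
times at which $K>-\eps_0$. Suppose that $K<-2$ at some time after one of these. That
time lies in an interval $[t_1,t_2]$ on which $K\le-\eps_0$, with equality at both
ends. By Lemmas~\ref{mono}(i) and \ref{mod},
\[
4\int_{t_1}^{t_2}|K(u(t))|\,dt\le|V_R(u(t_1))|+|V_R(u(t_2))|\lesssim\eps_0 .
\]
On some subinterval, $K$ passes from $-1$ to $-2$ while staying in $[-2,-1]$. There
$\|u\|_{H^1}\le A_0$, so $\|u(t)-u(s)\|_2\lesssim|t-s|^{1/2}$. By \eqref{lip} and
\eqref{K}, the length of this subinterval is bounded below independently of $\eps_0$
and $u$. This is a contradiction when $\eps_0$ is small.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BL} R. Bai and B. Li, \emph{Finite time/infinite time blow-up behaviors for
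the inhomogeneous nonlinear Schr\"odinger equation}, Nonlinear Anal. 232 (2023).

\bibitem{dBF} A. de Bouard and R. Fukuizumi, \emph{Stability of standing waves for
nonlinear Schr\"odinger equations with inhomogeneous nonlinearities}, Ann. Henri
Poincar\'e 6 (2005).

\bibitem{CC1} L. Campos and M. Cardoso, \emph{Blow up and scattering criteria above
the threshold for the focusing inhomogeneous nonlinear Schr\"odinger equation},
NoDEA 28 (2021).

\bibitem{CC2} L. Campos and M. Cardoso, \emph{A virial-Morawetz approach to
scattering for the non-radial inhomogeneous NLS}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{CFM} L. Campos, L. G. Farah and J. Murphy, \emph{Threshold solutions for the
3d cubic INLS: the energy-subcritical case}, arXiv:2601.05341.

\bibitem{CM} L. Campos and J. Murphy, \emph{Threshold solutions for the intercritical
inhomogeneous NLS}, SIAM J. Math. Anal. 55 (2023), 3807--3843.

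\bibitem{CFGM} M. Cardoso, L. G. Farah, C. M. Guzm\'an and J. Murphy,
\emph{Scattering below the ground state for the intercritical non-radial
inhomogeneous NLS}, arXiv:2007.06165.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture
Notes 10, AMS, 2003.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra
of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007).

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to
filtrations}, J. Funct. Anal. 179 (2001).

\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of
dispersive equations}, J. Amer. Math. Soc. 1 (1988).

\bibitem{CLZ} Z.-Y. Cui, Y. Li and D. Zhao, \emph{Well-posedness and scattering of
odd solutions for the defocusing INLS in one dimension}, arXiv:2509.02158.

\bibitem{DK} V. D. Dinh and S. Keraani, \emph{Long time dynamics of nonradial
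solutions to inhomogeneous nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 53
(2021).

\bibitem{DoM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the
ground state for the 3D radial focusing cubic NLS}, Proc. Amer. Math. Soc. 145
(2017).

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for
energy-critical NLS}, Geom. Funct. Anal. 18 (2009).

\bibitem{DR} T. Duyckaerts and S. Roudenko, \emph{Threshold solutions for the
focusing 3D cubic Schr\"odinger equation}, Rev. Mat. Iberoam. 26 (2010).

\bibitem{Fa} L. G. Farah, \emph{Global well-posedness and blow-up on the energy space
for the inhomogeneous nonlinear Schr\"odinger equation}, J. Evol. Equ. 16 (2016).

\bibitem{Ge} F. Genoud, \emph{A uniqueness result for
$\Delta u-\lambda u+V(|x|)u^p=0$ on $\R^2$}, Adv. Nonlinear Stud. 11 (2011).

\bibitem{GS} F. Genoud and C. A. Stuart, \emph{Schr\"odinger equations with a
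spatially decaying nonlinearity: existence and stability of standing waves}, Discrete
Contin. Dyn. Syst. 21 (2008).

\bibitem{Ka} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H.
Poincar\'e Phys. Th\'eor. 46 (1987).

\bibitem{LL} E. Lieb and M. Loss, \emph{Analysis}, 2nd ed., AMS, 2001.

\bibitem{MS} M. Majdoub and T. Saanouni, \emph{Normalized ground states as sharp
dynamical thresholds for the inhomogeneous NLS with an inverse-square potential},
arXiv:2610.02933.

\bibitem{MM} Y. Martel and F. Merle, \emph{A Liouville theorem for the critical
generalized Korteweg--de Vries equation}, J. Math. Pures Appl. 79 (2000).

\bibitem{MMZ} C. Miao, J. Murphy and J. Zheng, \emph{Scattering for the non-radial
inhomogeneous NLS}, Math. Res. Lett. 28 (2021).

\bibitem{Mu} J. Murphy, \emph{A simple proof of scattering for the intercritical
inhomogeneous NLS}, arXiv:2101.04811.

\bibitem{NS} K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state
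energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations
44 (2012), 1--45.

\bibitem{OT} T. Ogawa and Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the
nonlinear Schr\"odinger equation}, J. Differential Equations 92 (1991).

\bibitem{Pe} H. Pecher, \emph{Solutions of semilinear Schr\"odinger equations in
$H^s$}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 67 (1997).

\bibitem{Tao} T. Tao, \emph{On the asymptotic behavior of large radial data for a
focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. 1 (2004).

\bibitem{To} J. F. Toland, \emph{Uniqueness of positive solutions of some semilinear
Sturm--Liouville problems on the half line}, Proc. Roy. Soc. Edinburgh Sect. A 97
(1984).

\bibitem{Ya} E. Yanagida, \emph{Uniqueness of positive radial solutions of
$\Delta u+g(r)u+h(r)u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 115 (1991).

\end{thebibliography}
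\end{document}
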